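\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\res}{res}
\newcommand{\fp}{(\mathrm{f.p.})_{z=0}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Comparing determinants of zeroth order operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A zeroth order pseudodifferential operator can be given a determinant
either by truncating it to finite matrices or by analytic continuation.
Friedlander and Guillemin [FG] discovered that the logarithms of the two
determinants differ by a quantity that can be read off from the symbol. We
give a short proof of their theorem, with a finite formula for the
difference.

The model case is the operator, $M_f$, of multiplication by a smooth
function $f=e^g$, close to $1$, on the circle. If $P_n$ removes the Fourier
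modes with $|k|>n$, the strong Szeg\H o theorem [Sz] reads
\[
\log\det P_nM_fP_n=(2n+1)\hat g(0)+\sum_{k\ge1}k\,\hat g(k)\hat g(-k)+o(1).
\tag{1.1}
\]
On the other hand, if $Qe^{ik\theta}=\max(|k|,1)e^{ik\theta}$, then
$\tr(\log M_f)Q^z=(1+2\zeta(-z))\hat g(0)$, which vanishes at $z=0$. So the
two regularizations differ by the constant term of (1.1), which is visibly
a function of the symbol.

In general, let $X$ be a closed manifold of dimension $d$, and let $\Psi^m$
be the space of classical scalar pseudodifferential operators of order $m$
on $X$. Let $Q\in\Psi^1$ be a \emph{Zoll operator}: it is elliptic and
self-adjoint, its eigenvalues are positive integers, and all its
bicharacteristics are periodic with least period $2\pi$. Write $\pi_k$ for
the orthogonal projection onto $\ker(Q-k)$, and put
$P_n=\pi_1+\cdots+\pi_n$. Let $B\in\Psi^0$ satisfy $\|I-B\|<1$, the norm
being the operator norm on $L^2(X)$, and define logarithms by the power
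series about $1$. The \emph{Szeg\H o regularized} $\log\det B$ is the
constant, $b$, in the expansion
\[
\log\det P_nBP_n\sim b+b_0\log n+\sum_{k\le d,\ k\ne0}b_kn^k
\tag{1.2}
\]
of Guillemin and Okikiolu [GO1], [GO2]; the determinant is taken on the
range of $P_n$. The \emph{zeta regularized} $\log\det B$ is
\[
w_Q(B)=\tr_Q\log B,\qquad\text{where}\quad \tr_QH=\fp\tr HQ^z
\tag{1.3}
\]
is the constant Laurent coefficient at $z=0$ of the meromorphic continuation
of $\tr HQ^z$. The theorem of [FG] says that $b-w_Q(B)$ is local: it is
given by integrals involving only the first $d$ terms of the symbol of $B$.
(As in [FG], ``local'' means symbolic. Formula (1.1) shows that one has to
allow integration along bicharacteristics.)

The argument in [FG] follows the derivation of (1.2). The logarithm is
expanded in powers of $I-B$, and each factor in each power is expanded in a
Fourier series with respect to $e^{itQ}$. The resulting terms are indexed by
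lattice paths, and the effect of the truncation is measured by the maximum
of the path. These terms are analyzed with a complex weight $Q^z$ inserted,
and the expansions then have to be summed over all paths and all powers.
Gioev [Gi] used the same decomposition, with a generalized Hunt--Dyson
identity, to compute $b$ for $d\le2$.

We need none of these series, and we do not assume (1.2). They are replaced
by one identity for finite matrices, Lemma 2.1, which writes the variation
of $\log\det P_nBP_n$ as a truncated trace plus a variation of lower order.
Finitely many applications of it give
\[
\log\det P_nBP_n=\tr P_n(\log B+H_1+\cdots+H_N)+O(n^{d-N}),
\tag{1.4}
\]
where $H_m\in\Psi^{-m}$ is an explicit integral of commutators and does not
depend on $n$. The theorem follows because regularized traces of commutators
are residues.

The ingredients have a history. Widom [Wi] studied block Toeplitz
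determinants by differentiating their logarithms. Splitting an operator into
triangular parts underlies the proof of (1.1) by Basor and Helton [BH] and
later work such as [BD]. Baxter [Ba] showed that the combinatorics of maxima
of paths can be replaced by an algebraic identity for such a splitting. Our
evaluation of the regularized trace of a commutator is the usual one; see
[FG, \S3] and [PS]. What we add is the recursion in Lemma 2.1 and its use to
prove (1.4).

Formula (1.4) is proved in section 2, and the comparison theorem in
section 3. At the end of section 3 we show that the same identity also gives
the expansion of $\tr(P_nAP_n)^rQ^z$ which is Theorem 2.1 of [FG], although
our proof of the comparison makes no use of it.

\section{Szeg\H o regularized determinants}

We give $\Psi^m$ its usual Fr\'echet topology and use the standard calculus
(see [Ta]). Products are continuous, and so is the commutator
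$\Psi^m\times\Psi^{m'}\to\Psi^{m+m'-1}$. If an element of $\Psi^0$ is
invertible on $L^2$, its inverse lies in $\Psi^0$ and depends continuously
on it. By Egorov's theorem, $C\mapsto e^{-itQ}Ce^{itQ}$ is a continuous map
from $\Psi^m$ to the smooth $2\pi$-periodic functions of $t$ with values in
$\Psi^m$. Hence
\[
C^+=\frac1{2\pi}\int_0^{2\pi}\frac{e^{-itQ}Ce^{itQ}-C}{e^{-it}-1}\,dt,
\qquad C^-=C-C^+
\tag{2.1}
\]
belong to $\Psi^m$ and depend continuously on $C$; the integrand is smooth
because the numerator vanishes at both endpoints.

These operators are the triangular parts of $C$. Indeed, the mean of
$(w^p-1)/(w-1)$ over the circle $|w|=1$ is $1$ for integers $p>0$ and $0$
for integers $p\le0$. So $\pi_jC^+\pi_k$ is $\pi_jC\pi_k$ if $j>k$, and is
zero otherwise. Therefore $P_nC^+=P_nC^+P_n$ and $C^-P_n=P_nC^-P_n$. Writing
$T(C)$ for $P_nCP_n$ acting on the range of $P_n$, we get, for any
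$B\in\Psi^0$,
\[
T(C^+B+BC^-)=T(C^+)T(B)+T(B)T(C^-).
\tag{2.2}
\]

Suppose that $B$ and $T(B)$ are invertible, and let
\[
\phi_B(C)=\tr T(B)^{-1}T(BC).
\]
This is the derivative of $\log\det T(B)$ in the direction $BC$.

\begin{lemma}
If $C\in\Psi^m$, then $C'=B^{-1}[B,C^+]$ is in $\Psi^{m-1}$, and
\[
\phi_B(C)=\tr P_nC+\phi_B(C').
\tag{2.3}
\]
\end{lemma}

\begin{proof}
The commutator lowers the order by one. Since $B(C-C')=C^+B+BC^-$, formula
(2.2) gives $\phi_B(C-C')=\tr T(C^+)+\tr T(C^-)=\tr P_nC$.
\end{proof}

Now let $\|I-B\|<1$, and put $B_s=I+s(B-I)$ for $0\le s\le1$. The inverses
of $B_s$ and $T(B_s)$ have norm at most $(1-\|I-B\|)^{-1}$. Define
\[
C_0=B_s^{-1}(B-I),\qquad C_{m+1}=B_s^{-1}[B_s,C_m^+],\qquad
H_m=\int_0^1C_m\,ds.
\tag{2.4}
\]
Each $C_m$ is a continuous function of $s$ with values in $\Psi^{-m}$, so
$H_m\in\Psi^{-m}$. Note that $H_0=\log B$.

\begin{theorem}
For every integer $N>d$,
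\[
\log\det P_nBP_n=\tr P_n(H_0+\cdots+H_N)+O(n^{d-N}).
\]
\end{theorem}

\begin{proof}
Applying (2.3) $N$ times, we have
\[
\frac{d}{ds}\log\det T(B_s)=\phi_{B_s}(C_0)
=\sum_{m=0}^{N-1}\tr P_nC_m+\phi_{B_s}(C_N).
\tag{2.5}
\]
In the last term write $C_N=P_nC_N+(I-P_n)C_N$. This gives
\[
\phi_{B_s}(C_N)=\tr P_nC_N+\tr T(B_s)^{-1}P_nB_s(I-P_n)C_NP_n,
\]
and the second trace is at most
\[
\|T(B_s)^{-1}\|\,\|B_s\|\,\|Q^NC_N\|\,\tr\bigl((I-P_n)Q^{-N}\bigr)
\]
in absolute value. The three norms are bounded uniformly in $s$ and $n$. The
last factor is $O(n^{d-N})$, since the rank of $P_n$ is $O(n^d)$ by Weyl's
law. Now integrate (2.5) from $0$ to $1$.
\end{proof}

\section{Zeta regularized determinants}

Let $\res H$ be the non-commutative residue [Gu], [Wo], that is,
$(2\pi)^{-d}$ times the integral over the cosphere bundle of the term of
degree $-d$ in the symbol of $H$. It vanishes on $\Psi^{-d-1}$. We will
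quote two classical results, both of which are also used in [FG].

\smallskip
(a) The powers $Q^z$ form a holomorphic family of classical operators of
order $z$ [Se]. If $F(z)$ is any holomorphic family of classical operators
of order $z+m$, $m\in\mathbb Z$, then $\tr F(z)$ continues meromorphically
from $\operatorname{Re}z<-d-m$ to the whole plane. At $z=0$ it has at most a
simple pole, with residue $-\res F(0)$. (See [Gu], [Wo], [KV]; this
formulation is in the introduction of [PS].)

\smallskip
(b) (Colin de Verdi\`ere [CV]; see also [GO2].) For $H\in\Psi^0$, as
$k\to\infty$,
\[
\tr\pi_kH\sim\sum_{l\le d-1}\res(HQ^{-l-1})\,k^l .
\tag{3.1}
\]

We first compare the two regularizations of the trace of a single operator.

\begin{lemma}
For $H\in\Psi^0$, $\tr P_nH$ has an expansion of the form $(1.2)$. Its
constant term is
\[
\tr_QH-\sum_{l=0}^{d-1}\zeta(-l)\res(HQ^{-l-1}),
\]
and each other coefficient is a finite linear combination of the numbers
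$\res(HQ^j)$, $j\in\mathbb Z$.
\end{lemma}

\begin{proof}
Sum (3.1) over $k\le n$. Each sum $\sum_{k\le n}k^l$ has an expansion of the
form (1.2), by the Euler--Maclaurin formula, and a remainder $O(k^{-M-1})$,
$M\ge1$, sums to a constant plus $O(n^{-M})$. This gives the expansion and
its non-constant coefficients.

It remains to compare, for $t_k=\tr\pi_kH$, the constant term of
$\sum_{k\le n}t_k$ with $\fp\sum_kt_kk^z$. Both are linear in the sequence
$t_k$, so by (3.1) there are three cases to check. If $t_k=O(k^{-2})$, both
are $\sum_kt_k$. If $t_k=1/k$, both are Euler's constant. If $t_k=k^l$ with
$l\ge0$, the second is $\zeta(-l)$ and the first is zero, because
$\sum_{k\le n}k^l$ is a polynomial in $n$ that vanishes at $n=0$.
\end{proof}

\begin{theorem}
Let $B\in\Psi^0$ and $\|I-B\|<1$. Then the expansion $(1.2)$ holds, its
coefficients $b_k$ are finite sums of residues, and, in the notation
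$(2.4)$,
\[
\begin{split}
b-w_Q(B)={}&\sum_{m=0}^{d-1}\int_0^1
 \res\bigl(C_m^+[B_s,\log Q]B_s^{-1}\bigr)\,ds\\
&-\sum_{\substack{l,m\ge0\\ l+m\le d-1}}\zeta(-l)\res(H_mQ^{-l-1}).
\end{split}
\tag{3.2}
\]
The right hand side is local, and involves only the terms of degrees
$0,-1,\dots,1-d$ in the symbol of $B$.
\end{theorem}

\begin{proof}
Apply Lemma 3.1 to $H_0+\cdots+H_N$. Since $N>d$ is arbitrary, Theorem 2.2
gives (1.2) and the assertion about the $b_k$. It also gives
\[
b=w_Q(B)+\sum_{m=0}^{N-1}\tr_QH_{m+1}
-\sum_{m=0}^N\sum_{l=0}^{d-1}\zeta(-l)\res(H_mQ^{-l-1}).
\]
Now $C_{m+1}=C_m^+-B_s^{-1}C_m^+B_s$. So for $\operatorname{Re}z<-d$ the
cyclicity of the trace shows that
\[
\tr H_{m+1}Q^z=-z\tr F(z),\qquad
F(z)=\int_0^1C_m^+\,\frac{[B_s,Q^z]}{z}\,B_s^{-1}\,ds .
\]
Since $[B_s,Q^z]=s[B,Q^z]$ vanishes at $z=0$, $F(z)$ is a holomorphic family
of order $z-m-1$. By (a),
\[
\tr_QH_{m+1}=\res F(0)
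=\int_0^1\res\bigl(C_m^+[B_s,\log Q]B_s^{-1}\bigr)\,ds .
\]
Dropping the residues of operators of order less than $-d$ leaves (3.2).

Each residue in (3.2) is the integral of one term of a symbol. By (2.1),
(2.4) and Egorov's theorem, that term is obtained from the symbol of $B$ by
finitely many algebraic operations, differentiations, and integrations in
$s$ and along closed bicharacteristics. Finally, if $B$ changes by an
element of $\Psi^{-d}$, then so do $B_s^{-1}$ and, by induction, all the
$C_m$, while $[B_s,\log Q]$ changes by an element of $\Psi^{-d-1}$. Thus
every operator whose residue appears in (3.2) changes by an element of
$\Psi^{-d-1}$, and the residues stay the same.
\end{proof}

This completes the proof of the comparison theorem. The condition
$\|I-B\|<1$ served only to invert $B_s$ and $T(B_s)$ with uniform bounds.
The same proof therefore works, with the principal branch of the logarithm,
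whenever the closure of the numerical range of $B$ misses $(-\infty,0]$.

As a check on (3.2), let $B=M_f$ on the circle, and put
$g_s=\log(1-s+sf)$. The principal symbol of $C_0^+$ is
$\sum_{k\xi>0}\partial_s\hat g_s(k)e^{ik\theta}$, and that of
$[B_s,\log Q]B_s^{-1}$ is $-\xi^{-1}\sum_kk\,\hat g_s(k)e^{ik\theta}$. Hence
the integrand in (3.2) is
$\partial_s\sum_{k\ge1}k\,\hat g_s(k)\hat g_s(-k)$. The remaining term is
$-\zeta(0)\res(M_gQ^{-1})=\hat g(0)$. Together they give the constant term
of (1.1).

We close by deducing from (2.2) the auxiliary expansion on which the
argument of [FG] is based.

\begin{proposition}
Let $A\in\Psi^0$ and $r\ge1$. For $z\ne-d,-d+1,\dots$,
\[
\tr(P_nAP_n)^rQ^z\sim a_r(z)+\sum_{k\le d}a_{r,k}(z)n^{k+z}.
\]
Here $a_r(z)$ is the meromorphic continuation of $\tr A^rQ^z$, with at most
simple poles at the excluded points. The coefficient $a_{r,k}(z)$ is local,
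and is holomorphic except for at most a simple pole at $z=-k$.
\end{proposition}

\begin{proof}
By (2.2) and the cyclicity of the trace,
\[
\tr T(C)T(A)^j=\tr T(C^+A+AC^-)T(A)^{j-1}.
\]
This also holds for $C=EQ^z$, $E\in\Psi^0$, with $C^\pm=E^\pm Q^z$, because
$Q^z$ commutes with $P_n$. Starting from $C=Q^z$ and using it $r$ times, we
get
\[
\tr(P_nAP_n)^rQ^z=\sum_{k\le n}k^z\tr\pi_kE_r,
\]
where $E_0=I$ and $E_{j+1}=E_j^+Q^zAQ^{-z}+AE_j^-$. The $E_j$ are entire
functions of $z$ with values in $\Psi^0$. By (3.1), for any $M\ge1$,
\[
\tr\pi_kE_r=\sum_{l=-M}^{d-1}c_l(z)k^l+\rho_k(z),
\]
where $c_l(z)=\res(E_rQ^{-l-1})$ is entire and local, and
$\rho_k(z)=O(k^{-M-1})$. The last estimate is locally uniform in $z$, by the
uniform boundedness principle in $\Psi^0$. Now take $u=l+z\ne-1$ in the
Euler--Maclaurin expansion
\[
\sum_{k\le n}k^u\sim\zeta(-u)+\frac{n^{u+1}}{u+1}
+\sum_{j\ge0}p_j(u)n^{u-j},
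\]
in which the $p_j$ are polynomials. This gives the asserted expansion, with
\begin{align*}
a_{r,k}(z)&=\frac{c_{k-1}(z)}{k+z}+\sum_{l=k}^{d-1}p_{l-k}(l+z)c_l(z),\\
a_r(z)&=\sum_{l=-M}^{d-1}c_l(z)\zeta(-l-z)+\sum_{k\ge1}\rho_k(z)k^z
\qquad(\operatorname{Re}z<M).
\end{align*}
These formulas exhibit the poles. For $\operatorname{Re}z<-d$, letting
$n\to\infty$ shows that $a_r(z)=\tr A^rQ^z$.
\end{proof}

\end{document}
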